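\documentclass[11pt, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{note}{Remark}
\newcommand{\col}{\operatorname{col}}
\newcommand{\cost}{\operatorname{cost}}

\title{The Minimum Distance of Codes with Locality for Any Number of Erasures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In this paper, we study the largest minimum distance of a linear $[n,k]$ code that can repair any $t$ erasures one after another, each from at most $r$ other symbols. For all $r\ge3$, $t\ge2$ and all large $n$, we prove a Singleton-type bound in terms of the amount $h$ by which $k$ falls short of the largest feasible dimension. The bound is attained whenever $h$ is at most a small multiple of $\ln n$. Once $h$ exceeds a large multiple of $\ln n$, the optimal distance lies below the bound by a term of exact order $h/(1+\ln(n/h))$. A companion result holds with $k$ in place of $h$. We deduce the shortest possible block length for any fixed distance and all large $k$. For $t=2$, we improve the bound of Prakash, Lalitha and Kumar by the largest possible order of magnitude at high rates, at low rates, and at any fixed rate as $r$ grows. Finally, we show that knowing the optimal distance exactly for all parameters would decide whether a Moore graph of degree $57$ exists.
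\end{abstract}

\section{Introduction}

A distributed storage system has to repair small failures cheaply and to survive large ones. In coding terms, the first requirement is locality and the second is minimum distance. This paper is about the trade-off between the two when several erasures must be repaired locally.

Let $\mathcal C$ be a linear $[n,k,d]$ code. A \emph{local parity} is a dual codeword of weight at most $r+1$. If every coordinate lies in the support of a local parity, then \cite{GHSY}
\[
d\le n-k+2-\lceil k/r\rceil ,
\]
and the best codes come within one of this bound (see \cite{Kha}).

\subsection{Distance Bounds for Multiple Erasures}

We say that $\mathcal C$ has \emph{sequential recovery from $t$ erasures} if every nonempty set of at most $t$ coordinates meets the support of some local parity in exactly one coordinate. Throughout, $r\ge3$ and $t\ge2$, and $D(n,k)$ denotes the largest minimum distance of such a code over any finite field.

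The case $t=2$ was introduced by Prakash, Lalitha and Kumar \cite{PLK} (see also \cite{PLBK}). Their main theorem sets $b=\lceil 2n/(r+2)\rceil$ and
\begin{equation}\label{eq:rec}
e_b=n,\qquad e_{m-1}=e_m-\lceil 2e_m/m\rceil+r+1,
\end{equation}
and states that $D(n,k)\le n-k+1-\ell$, where $\ell$ is the largest $m$ with $e_m-m<k$. Codes based on Tur\'an graphs attain this bound for certain lengths $n\le r(r+2)$.

The largest possible rate $\rho$ was found for $t=3$ in \cite{SCY}, and for all $t$ by Balaji, Kini and Kumar \cite{BKK}. Balaji and Kumar \cite{BK}, working with availability codes, observed that any rate bound can be used to start \eqref{eq:rec}. The choice $b=\lceil(1-\rho)n\rceil$ gives the best earlier distance bound that we know of for $t\ge3$. It is of order $n$ even at the largest rate, where the true distance turns out to be $t+1$.

\subsection{Other Related Work}

For codes in which each symbol has two disjoint recovery sets, Kruglik and Frolov \cite{KF} proved that $d$ is at most
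\[
U(n,k)=n-k+1-\left\lfloor\frac{k-2}{r-1}\right\rfloor .
\]
Constructions from expanders appear in \cite{TBF,KF}. For one erasure, Khabbazian \cite{Kha} reduced the distance problem to extremal graph theory and related it to girth. The layered graphs that we use come from \cite{BKK}, which also relates the shortest rate-optimal codes to Moore graphs. We borrow the switching argument of Erd\H os and Sachs \cite{ES}, and the Gaussian rounding of \cite{RST}, which extends a bisection bound of Alon \cite{Alon}.

Section~\ref{sec:supports} gives background and Section~\ref{sec:results} states the main theorem. The bounds and constructions are in Sections~\ref{sec:bounds} and \ref{sec:codes}. Section~\ref{sec:rate} treats fixed rates and Section~\ref{sec:moore} makes the connection with Moore graphs. The longer proofs are in the appendices.

\section{Supports of Local Parities}\label{sec:supports}

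A \emph{pattern} $H$ is the set of nonzero positions of a $b\times n$ matrix whose rows have weight at most $r+1$. Let $V$ be its set of rows. For $I\subseteq V$, let $S_I$ be the set of columns that meet $I$. For $J\subseteq V$, let $\col(J)$ count the columns that meet no row outside $J$, and put $\nu(J)=\col(J)-|J|$. For $1\le k\le n-b$, set $j=n-b-k+1$ and
\begin{equation}\label{eq:dH}
d(H,k)=j+\min\{|J|:\nu(J)\ge j\}=n-k+1-\max\{|I|:|S_I|-|I|<k\}.
\end{equation}
The two expressions agree on taking $I=V\setminus J$. The next lemma is a form of the generalized Hamming weight argument of \cite{PLK}; see also \cite{GHSY,Kha}.

\begin{lem}\label{lem:basic}
(a) If a matrix of rank $b$ has pattern $H$, then every $k$-dimensional subcode of its null space has distance at most $d(H,k)$.

(b) Over every sufficiently large field there is an $[n,k]$ code of distance at least $d(H,k)$ whose dual contains the rows of a matrix with pattern $H$.
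\end{lem}
\begin{IEEEproof}
(a) If $\nu(J)\ge j$, take $j+|J|$ columns that meet only rows of $J$. They support a subspace of the null space of dimension at least $j$. The subcode has codimension $j-1$, so it contains a nonzero word of this subspace.

(b) Add $j-1$ full rows to $H$ and fill all nonzero positions with indeterminates. Suppose that a set $E$ of fewer than $d(H,k)$ columns meets fewer than $|E|$ rows. The set $J$ of rows of $H$ that it meets then has $\nu(J)\ge j$ and $|J|\le|E|-j$, contrary to \eqref{eq:dH}. By Hall's theorem, any $d(H,k)-1$ columns therefore have a nonzero maximal minor. Choose nonzero values that keep all these minors nonzero, and take a $k$-dimensional subcode of the null space.
\end{IEEEproof}

We call a column a \emph{pendant}, an \emph{edge} or \emph{heavy} according as its weight is one, two or larger. The edges form a multigraph $G$ on $V$. Each row has $r+1$ \emph{slots}, and a slot is \emph{vacant} unless a pendant or an edge occupies it. If there are $a$ pendants, $w$ vacant slots and no zero columns, then at most $w/3$ columns are heavy, and so
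\begin{equation}\label{eq:count}
2n\le(r+1)b+a-w/3.
\end{equation}

\section{Approach and Results}\label{sec:results}

Put $s=\lfloor t/2\rfloor$. Define $\tau_0=0$, $\tau_1=1/(r+1)$ and $\tau_i=1+r\tau_{i-2}$, and set
\[
\tau=\tau_t,\qquad \Lambda=(r+1)\tau+1,\qquad \rho=1-2\tau/\Lambda .
\]
This $\rho$ is the optimal rate of \cite{BKK}, and $\frac12\le\frac{r-1}{r+1}<\rho\le\frac r{r+2}$. Let $\lambda=s$ for even $t$ and $\lambda=s+1/r$ for odd $t$. Define
\[
f(j)=j+s+\lceil\lambda j\rceil,\qquad \varphi(m)=\frac{m}{1+\ln(n/m)} .
\]
Note that $f(1)=t+1$ and that $\varphi$ increases on $[1,n]$. Outside Section~\ref{sec:rate} and its proof, all constants, including implied ones, may depend on $r$ and $t$.

\begin{thm}\label{thm:main}
There are positive constants $c$, $C$ and $n_0$ such that the following holds for all $n\ge n_0$ and $1\le k\le\rho n$. With $h=\lfloor\rho n\rfloor-k$,
\begin{equation}\label{eq:high}
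\lfloor c\,\varphi(h+1)\rfloor\le f(h+1)-D(n,k)\le\lfloor C\varphi(h+1)\rfloor .
\end{equation}
If $k\ge2$, then also
\begin{equation}\label{eq:low}
\lfloor c\,\varphi(k)\rfloor\le U(n,k)-D(n,k)\le\lfloor C\varphi(k)\rfloor .
\end{equation}
\end{thm}

Thus every such code obeys the Singleton-type bound $d\le f(h+1)$, which for even $t$ reads
\[
d\le t+1+(t/2+1)\,(\lfloor\rho n\rfloor-k).
\]
The bound is attained when $h$ is below a small multiple of $\ln n$, and is not attained when $h$ is above a large multiple of $\ln n$. The same holds for $U(n,k)$, with $k$ in place of $h$. Some lower limit on $n$ is needed: for $t=2$, an $[r+3,r]$ MDS code has $h=0$ and $d=4$.

\begin{cor}
Fix $d\ge t+1$ and let $h_0\ge0$ be least with $f(h_0+1)\ge d$. For all large $k$, the shortest code of dimension $k$ and distance at least $d$ with sequential recovery from $t$ erasures has length $\lceil(k+h_0)/\rho\rceil$.
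\end{cor}
\begin{IEEEproof}
At this length $h=h_0$, and \eqref{eq:high} gives $D=f(h_0+1)$. At any smaller feasible length $h<h_0$, so $D<d$.
\end{IEEEproof}

\begin{note}\label{rem:compare}
To compare with \eqref{eq:rec}, put $E_m=m(r+1)-e_m$, so that $E_{m-1}=E_m-\lfloor2E_m/m\rfloor$. For $t=2$ the decrement is $r$ once or twice and then $r-1$ for $\Theta(n)$ steps, and $E_m=m-1$ during the last $\Theta(n)$ steps. So if $k\le\epsilon n$ for a small constant $\epsilon$, the bound of \cite{PLK} equals $U(n,k)$. If $h\le\epsilon n$, it equals $f(h+1)=2h+3$, or $2h+4$ when $2n\equiv1,2\pmod{r+2}$. In these ranges Theorem~\ref{thm:main} determines the error of that bound up to a constant factor. For $t\ge3$ the decrement is $r$ for the first $\Theta(n)$ steps. The recursion then gives a bound of order $n$ for all small $h$, whereas $f(h+1)$ has order $h+1$.
\end{note}

The upper bounds on $D$ are obtained in three steps.

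\noindent\textit{a) Step 1:} If a code has nearly the least possible number of independent local parities, we show that these form an almost layered graph, in which we find a small set $J$ for \eqref{eq:dH}.

\noindent\textit{b) Step 2:} If it has many more, we assemble $J$ from pieces of bounded size, located by a message-passing argument.

\noindent\textit{c) Step 3:} Small subgraphs with many cycles supply the terms involving $\varphi$.

The matching codes come from layered graphs of large girth, or from random layered graphs. We do not determine the best constants $c$, $C$ and $n_0$, and we do not try to keep the field small.

\section{Minimum Distance Bounds}\label{sec:bounds}

Fix an $[n,k,d]$ code with sequential recovery from $t$ erasures. Let the rows of $H$ be $b$ local parities that form a basis for the span of all local parities. Any $t$ columns of $H$ are linearly independent. Put
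\[
K=n-b,\qquad x=\rho n-K,\qquad j=K-k+1=h+1-\lfloor x\rfloor .
\]
We call $x$ the \emph{surplus}. A \emph{root} is a row with a pendant. The \emph{depth} of a row is the least number of rows on a path in $G$ from it to a root, and is infinite if there is no such path. Rows of depth greater than $s$ are \emph{deep}.

For even $t$, a \emph{connector} is an edge joining two rows of depth $s$. For odd $t$, it is a deep row with $r+1$ edges to rows of depth $s$, together with these edges. Put $(g,\gamma)=(1,1)$ for even $t$ and $(g,\gamma)=(r,r+1)$ for odd $t$. A connector occupies $g+1$ slots at depth $s$, called its \emph{legs}. Its \emph{gain}, the number of its columns minus the number of its deep rows, is $g$. A deep row that is not part of a connector is \emph{bad}. Let $z$ be the number of bad rows.

The first lemma is a stability version of the rate bound of \cite{BKK}, which is the statement $x\ge0$.

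\begin{lem}\label{lem:stable}
$z/\gamma+w/r\le\Lambda x$.
\end{lem}
\begin{IEEEproof} See Appendix~\ref{app:stable}. \end{IEEEproof}

\begin{prop}\label{prop:few}
Let $C_0=(2r+1)\gamma\Lambda$ and suppose that $k>C_0x$. Then the total gain of all connectors is at least $K-C_0x$, and $d\le f(j)$. If, moreover, some set of at most $j/g$ connectors has a total gain that exceeds by $X\ge0$ the number of rows of depth $s$ that it meets, then $d\le f(j)-X$.
\end{prop}
\begin{IEEEproof} See Appendix~\ref{app:few}. \end{IEEEproof}

Since $x<h+1$, this gives $d\le f(h+1)$ at every length, provided that $k\ge C_0(h+1)$. The next two statements remove this proviso. The lemma applies to arbitrary patterns, with no assumption on recovery.

\begin{lem}\label{lem:local}
For each $\epsilon>0$ there is an $L$ such that every $b\times n$ pattern with no zero column and with $n-b>(\rho+\epsilon)n$ has a nonempty set $J$ of at most $L$ rows with $|J|\le\lambda\nu(J)$.
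\end{lem}
\begin{IEEEproof} See Appendix~\ref{app:local}. \end{IEEEproof}

\begin{prop}\label{prop:many}
For each $\epsilon_1>0$ there is a $c_1>0$ such that, if $x\ge\epsilon_1n$ and $n$ is large, then $d\le(\lambda+1)(\rho n-k)-c_1n$.
\end{prop}
\begin{IEEEproof} See Appendix~\ref{app:many}. \end{IEEEproof}

The last ingredient is a ball-packing variant of the Moore bound. The \emph{excess} of a multigraph is its number of edges minus its number of vertices.

\begin{lem}\label{lem:ears}
Let $\Gamma$ be a multigraph, with loops allowed, on $N$ vertices, of which at most $Y$ have degree below $3$. If $X\ge1$ is an integer and $8(X+Y)\le N$, then $\Gamma$ has a subgraph of excess at least $X$ with at most $18(X+Y)\lceil\log_2(N/X)\rceil$ edges.
\end{lem}
\begin{IEEEproof} See Appendix~\ref{app:ears}. \end{IEEEproof}

We will use it together with the elementary estimate
\begin{equation}\label{eq:phi}
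X\bigl(1+\ln(n/X)\bigr)\le c\bigl(2+\ln(1/c)\bigr)m\qquad(1\le X\le c\,\varphi(m),\ c<1).
\end{equation}

\begin{IEEEproof}[Proof of the left inequality in \eqref{eq:high}]
Let $X=\lfloor c\,\varphi(h+1)\rfloor\le cn$, with $c$ small, and let $\epsilon_1=(\rho-\frac12)/(2C_0)$. We show that $d\le f(h+1)-X$. Note that $f(h+1)\ge(\lambda+1)(\rho n-k)$.

If $x\ge\epsilon_1n$, apply Proposition~\ref{prop:many}. If $x<\epsilon_1n$ and $k\le C_0x$, then $f(h+1)\ge2(\rho n-k)\ge n+(\rho-\frac12)n$, and $d\le n$ suffices. So assume that $k>C_0x$. If $\lfloor x\rfloor\ge X$, Proposition~\ref{prop:few} gives $d\le f(h+1-X)\le f(h+1)-X$.

There remains the case $x<X$, in which $j\ge(h+1)/2$. Let $\Gamma$ consist of the rows of depth $s$ and the connectors. At most $w+(r+1)z=O(X)$ of its vertices have degree below $3$, by Lemma~\ref{lem:stable}. It has $\Omega(n)$ vertices, by the bound on the total gain. By Lemma~\ref{lem:ears} and \eqref{eq:phi}, for small $c$ it has a subgraph of excess at least $X$ with at most $j/g$ edges. Completing the connectors that contain these edges does not lower the excess. The last part of Proposition~\ref{prop:few} gives $d\le f(j)-X\le f(h+1)-X$.
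\end{IEEEproof}

For any $V'\subseteq V$, define a multigraph $\Gamma(V')$ as follows. For each column, join the rows of $V'$ that it meets by a path. Add $r+1-|S_{\{v\}}|$ loops at each row $v$. If $e(I)$ counts the edges inside $I\subseteq V'$, then
\begin{equation}\label{eq:union}
|S_I|\le(r+1)|I|-e(I),\qquad\text{with equality for }I=V'.
\end{equation}
Each vertex has at most $2r+2$ neighbours. No row has two pendants, so $\Gamma(V)$ has minimum degree at least $r\ge3$.

\begin{IEEEproof}[Proof of the left inequality in \eqref{eq:low}]
Put $X=(r-1)\lfloor c\,\varphi(k)\rfloor$ and $m=\lfloor(k-2+X)/(r-1)\rfloor$. Since $k\le rb/2$ and $b\ge2n/(r+2)$, we have $m\le b$ for small $c$. By Lemma~\ref{lem:ears} and \eqref{eq:phi}, $\Gamma(V)$ has a subgraph of excess at least $X$ on at most $m$ vertices (the empty one if $X=0$).

Extend it to a set $I$ of $m$ vertices, adding a neighbour of the current set whenever there is one. Every component has nonnegative excess, so only the last component entered can lower the excess, and by at most one. Hence $e(I)\ge m+X-1$, and \eqref{eq:union} gives $|S_I|-|I|\le(r-1)m+1-X<k$. By Lemma~\ref{lem:basic}, $d\le n-k+1-m=U(n,k)-\lfloor c\,\varphi(k)\rfloor$.
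\end{IEEEproof}

\section{Optimal Codes}\label{sec:codes}

\subsection{Construction of the Pattern}

Let $n/(r+1)\le b\le n$ and $0\le a\le b/\tau$. Take $a$ rooted trees with $s$ levels, in which every vertex above the last level has $r$ children, and give each root a pendant. Add $b-a\tau_{2s}$ further vertices, called deep. Give $r$ half-edges to each last-level vertex and $r+1$ to each deep vertex. If their total number is odd, discard one, at a deep vertex when $t$ is odd.

Split the half-edges into equal classes $P$ and $Q$. For odd $t$, put all those of the trees in $P$; this is possible because $(r+1)(b-a\tau_{2s})\ge ar^s$. A bijection from $P$ to $Q$ joins the half-edges into \emph{links}. The resulting graph $G$ has
\[
\left\lfloor\frac{(r+1)b+a}{2}\right\rfloor
\]
edges and pendants, which are the columns of our pattern. Contracting each tree to a single node gives a multigraph $G^*$ whose edges are the links. Its degrees are at most $\Delta=(r+1)^s$, and $|P|\ge\lfloor b/2\rfloor$.

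\begin{lem}\label{lem:layered}
The following statements hold, also after deleting any columns.

(a) If $G^*$ has girth greater than $t$, then any matrix with this pattern provides sequential recovery from $t$ erasures.

(b) Let $J$ be a nonempty set of rows and let $X\ge-1$. Suppose that any $v$ nodes of $G^*$, with $1\le v\le|J|$, span at most $v+X$ links. Then $J$ spans at most $|J|+X$ edges of $G$. If $\nu(J)\ge j\ge1$, then $|J|\ge\lceil\lambda j\rceil-sX$.
\end{lem}
\begin{IEEEproof} See Appendix~\ref{app:layered}. \end{IEEEproof}

\begin{lem}\label{lem:exist}
There are constants $c_2,C_2>0$, with $C_2$ an integer, such that for large $n$:

(a) some bijection gives $G^*$ girth greater than $c_2\ln n$;

(b) for some bijection, $G^*$ has at most $C_2$ cycles of length at most $t$, and any $v\ge1$ nodes span at most $v+C_2\varphi(v)$ links.
\end{lem}
\begin{IEEEproof} See Appendix~\ref{app:exist}. \end{IEEEproof}

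\subsection{Minimum Distance of the Constructed Codes}

\begin{IEEEproof}[Proof of the right inequalities in Theorem~\ref{thm:main}]
In each case we apply Lemma~\ref{lem:basic}(b).

\emph{Small $h$.} Take $b=\lceil(1-\rho)n\rceil$, $a=\lfloor b/\tau\rfloor$ and the graph of Lemma~\ref{lem:exist}(a). It has $\lfloor b/(1-\rho)\rfloor\ge n$ columns; keep $n$ of them. Then $n-b=\lfloor\rho n\rfloor$, so codes exist for every $k\le\rho n$, and $j=h+1$. If $f(h+1)\le c_2\ln n$, then Lemma~\ref{lem:layered}(b) with $X=-1$ shows that $\nu(J)\ge j$ forces $|J|\ge s+\lceil\lambda j\rceil$. Hence $D(n,k)\ge f(h+1)$.

\emph{Small $k$.} Take $b=\lfloor2n/(r+1)\rfloor$, $a=2n-(r+1)b\le r$ and again Lemma~\ref{lem:exist}(a). There are exactly $n$ columns, and every row has weight $r+1$. Let $k\le c_2\ln n$, and let $I$ be nonempty with $|S_I|-|I|<k$. Since $|S_I|\ge(r+1)|I|/2$, we have $|I|<k$. So $I$ spans at most $|I|-1$ edges, and $k>(r-1)|I|+1$. Hence $D(n,k)\ge U(n,k)$.

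\emph{The remaining cases.} Let $m$ denote $h+1$ for \eqref{eq:high} and $k$ for \eqref{eq:low}. We may now assume that $m=\Omega(\ln n)$, so that $\varphi(m)=\Omega(1)$. We may also assume that $m\le\epsilon n$ for a small constant $\epsilon$, as otherwise the claim is trivial for large $C$.

Take $b=\lceil(1-\rho)n\rceil+C_2$, $a=\lfloor b/\tau\rfloor$ and the graph of Lemma~\ref{lem:exist}(b). Delete a link from each cycle of $G^*$ of length at most $t$, and then $O(1)$ more columns to leave exactly $n$. Now $j=h+1-C_2\ge1$.

For \eqref{eq:high}, Lemma~\ref{lem:layered}(b) applies to all $J$ with $|J|\le f(h+1)$, with $X=O(\varphi(h+1))$. Thus $D(n,k)\ge f(h+1)-O(\varphi(h+1))$. For \eqref{eq:low}, suppose that $|S_I|-|I|<k$. As before, $|I|\le k+O(1)$. So $I$ spans at most $|I|+O(\varphi(k))$ edges, and $(r-1)|I|\le k+O(\varphi(k))$. Thus $D(n,k)\ge U(n,k)-O(\varphi(k))$. The floors can be inserted because the differences are integers.
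\end{IEEEproof}

\section{Codes of Fixed Rate}\label{sec:rate}

At a fixed rate, the terms $\varphi$ in Theorem~\ref{thm:main} are of order $n$. Here we describe the dependence on $r$. Let $\delta(R)=\limsup_{n\to\infty}D(n,\lfloor Rn\rfloor)/n$.

\begin{thm}\label{thm:rate}
Fix $0<R<1$. Put $y_0=1-\sqrt{1-R}$, and let $\psi_0$ be the standard normal density at its $y_0$-quantile. As $r\to\infty$, uniformly in $t\ge2$,
\[
\frac{\psi_0^2-o(1)}{\sqrt{2(1-R)}}\,r^{-3/2}\ \le\ 1-R-\frac{2y_0}{r}-\delta(R)\ \le\ \bigl(2y_0+o(1)\bigr)\,r^{-3/2}.
\]
\end{thm}
\begin{IEEEproof} See Appendix~\ref{app:rate}. \end{IEEEproof}

In the notation of Remark~\ref{rem:compare}, induction gives $0\le E_m-E_b\frac{m(m-1)}{b(b-1)}\le m$. So the bound on $\delta(R)$ from \eqref{eq:rec} equals $1-R-2y_0/r+O(r^{-2})$. Theorem~\ref{thm:rate} improves it by a term of order $r^{-3/2}$, and shows that no improvement of larger order is possible.

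\section{Connection with Moore Graphs}\label{sec:moore}

One would like to know $D(n,k)$ exactly for all parameters. Already for $t=2$, this includes the problem of deciding which regular graphs of given girth exist.

\begin{thm}
Let $t=2$ and $h\ge1$. Let $rN$ be even, $n=(r+2)N/2$ and $k=rN/2-h$, and suppose that $k>(2r+1)(r+2)h$. Then $D(n,k)\le2h+3$, with equality if and only if there is an $r$-regular graph on $N$ vertices of girth at least $h+2$.
\end{thm}
\begin{IEEEproof}
Here $x$ is an integer with $0\le x\le h$, so Proposition~\ref{prop:few} gives $d\le2(h-x)+3$. If $d=2h+3$, then $x=0$. By Lemma~\ref{lem:stable}, $G$ is then an $r$-regular multigraph on $N$ vertices with a pendant at each vertex, and $\nu(J)$ is the number of edges inside $J$. Every component has positive excess. So a cycle of length at most $h+1$ would extend to $h+1$ vertices spanning at least $h+1$ edges, giving $d\le2h+2$.

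Conversely, add a pendant to each vertex of a graph as in the statement. The pattern provides recovery from two erasures, and $\nu(J)\le h$ whenever $|J|\le h+1$. Now apply Lemma~\ref{lem:basic}(b).
\end{IEEEproof}

For example, when $r=57$ and $t=2$, we have $D(95875,\,92622)=9$ if and only if the Moore graph of degree $57$ left undecided by Hoffman and Singleton \cite{HS} exists.

\appendices

\section{Proof of Lemma \ref{lem:stable}}\label{app:stable}

A root has only one pendant, since any two columns are independent. Give each row of finite depth a \emph{parent column}: its pendant if it is a root, and otherwise an edge to a row of smaller depth. Following parent columns from a row of depth $i$ gives its \emph{root path}, which has $i$ rows and $i$ columns.

Consider an edge between depths $i$ and $i'$ that is not a parent column. With the two root paths, it forms a set of at most $i+i'+1$ columns that meets fewer rows than it has columns. This set is dependent, so $i+i'\ge t$. Also $|i-i'|\le1$. Therefore, apart from its own parent column:
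\begin{itemize}
\item every edge at a row of depth $i<s$ is the parent column of a row of depth $i+1$;
\item every edge at a row of depth $s$ leads to a deep row or, when $t$ is even, is a connector.
\end{itemize}
Let $y_i$ count the occupied slots at depth $i$, excluding each row's own parent column, and put $y_0=a$. For $1\le i\le s$ there are $y_{i-1}$ rows of depth $i$. So $y_i=ry_{i-1}-w_i$, where $w_i$ counts the vacant slots at depth $i$. Hence $y_i\ge ar^i-wr^{i-1}$.

The number of deep rows is $z$ for even $t$, and at least $(y_s+z)/(r+1)$ for odd $t$. Adding $y_0+\dots+y_{s-1}$ gives, in both cases,
\[
b\ge a\tau-w\tau_{t-2}+z/\gamma .
\]
Since $\tau_{t-2}=(\tau-1)/r\le\tau/3-1/r$, multiplying \eqref{eq:count} by $\tau$ yields $2\tau n\le\Lambda b-z/\gamma-w/r$. Finally, $\Lambda b-2\tau n=\Lambda x$.

\section{Proof of Proposition \ref{prop:few}}\label{app:few}

By Appendix~\ref{app:stable}, every column is the parent column of a row of depth at most $s$, or belongs to a connector, or is an edge at a bad row, or is heavy. So the total gain of the connectors is at least $K-rz-w/3$.

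The connectors divide the rows of depth $s$ into connected components. A component with $p$ connectors has at most $gp+1$ such rows; call it \emph{loose} if equality holds. A loose component has $r(gp+1)-(g+1)p\ge gp$ slots at depth $s$ that are neither legs nor occupied by the row's parent column. There are at most $w+(r+1)z$ such slots altogether. By Lemma~\ref{lem:stable}, the components that are not loose therefore have total gain at least
\[
K-(2r+1)z-4w/3\ge K-C_0x>j-1 .
\]

Start with the given set of connectors, or with the empty set and $X=0$. Add connectors until the gain reaches $j$. Whenever possible, take one that meets a row already covered. Otherwise, start a new component that is not loose. If the last connector overshoots, which can happen only for odd $t$, drop some of its edges so that the gain is exactly $j$, keeping an edge to a covered row if it has one.

Track the number of covered rows of depth $s$ minus the gain. It is $-X$ initially. It does not increase when we add a connector that meets a covered row. It increases by at most one when we start a component, and this increase is cancelled once the component is exhausted. Thus at most $j+1-X$ rows of depth $s$ are covered.

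Let $J$ consist of their root paths and, for odd $t$, the $\lceil j/r\rceil$ deep rows of the chosen connectors. The parent columns and the chosen edges show that $\nu(J)\ge j$. Also $|J|\le s+\lceil\lambda j\rceil-sX$. Lemma~\ref{lem:basic}(a) gives $d\le f(j)-sX$.

\section{Proof of Lemma \ref{lem:local}}\label{app:local}

\textit{a) Messages.} A pendant sends the message $\lambda$ to its row at all times. An edge $i=uv$ sends the message $m_p(i\to v)$ to $v$ at time $p$, where $m_0=0$ and
\[
m_{p+1}(i\to v)=\max\{0,\ \sigma_p(u)-m_p(i\to u)-1\}.
\]
Here $\sigma_p(u)$ is the sum of all messages sent to $u$ at time $p$. The messages lie in $\frac1r\mathbb Z$ and are nondecreasing in $p$. Put $L_0=\lceil r(r+1)\lambda/\epsilon\rceil$ and $L=(r+1)^{L_0+1}$.

Suppose that $\sigma_p(v)\ge\lambda+1$ for some $v$ and some $p\le L_0$. Unwinding the recursion along positive messages gives a tree $T$ of nonbacktracking walks from $v$, of length at most $p$, with $\sigma_p(v)=\lambda A-(|T|-1)$. Here $A$ is the number of pendants at the ends of the walks, counted with multiplicity. Thus $(\lambda+1)|T|\le\lambda(|T|-1+A)$.

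Let $\mu(u)$ count the walks in $T$ that end at $u$, and put $J_l=\{u:\mu(u)\ge l\}$ for $l\ge1$. An edge $uu'$ of $G$ lies under at most $\min\{\mu(u),\mu(u')\}$ edges of $T$. So $\sum_l|J_l|=|T|$ and $\sum_l\col(J_l)\ge|T|-1+A$. Some nonempty $J_l$ therefore has $(\lambda+1)|J_l|\le\lambda\col(J_l)$, that is, $|J_l|\le\lambda\nu(J_l)$. As $|J_l|\le L$, we are done.

We may thus assume that $\sigma_p(v)<\lambda+1$ for all $v$ and all $p\le L_0$. Each of the at most $2n$ edge messages then stays below $\lambda$, so it increases fewer than $r\lambda$ times. Fix $p<L_0$ at which at most $2nr\lambda/L_0$ messages change in the next step, and drop $p$ from the notation. Call a row $u$ \emph{stable} if no message $m(i\to v)$ with $i=uv$ changes.

\textit{b) Charges.} Define $\omega$ on $\frac1r\mathbb Z$ by $\omega(y)=0$ for $y<0$, by $\omega(y)=ry/(r+1)$ for $0\le y<1$, and by $\omega(y+1)=1+r\omega(y)$ for $y\ge0$. Then $\omega(\lambda)=\tau$. The increments of $\omega$ from $0$ onwards, in units of $1/(r+1)$, are $1,\dots,1,2,r,\dots,r,2r,r^2,\dots$. So $\omega$ is convex, it is superadditive on nonnegative arguments, and $\omega(y)\ge ry/(r+1)$.

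Charge a row $v$ with $\tau$ for a pendant, with $-\tau/3$ for a vacant slot, and with $\omega(m(i\to v))-\omega(m(i\to u))$ for an edge $i=uv$. The total charge is $\tau(a-w/3)$, and no row has charge above $(r+1)\tau$. We show below that a stable row has charge at most $1$. With \eqref{eq:count}, this gives
\[
2\tau n\le\Lambda b+2\tau n\,r(r+1)\lambda/L_0\le\Lambda b+2\tau n\epsilon .
\]
Hence $b\ge(1-\rho-\epsilon)n$, contrary to the hypothesis.

\textit{c) The charge of a stable row.} Let $m_1\ge\dots\ge m_{r+1}$ be the messages received in its slots, with $0$ for a vacant slot. Their sum $\sigma$ is at most $\lambda+(r-1)/r$, and $m_1\le\lambda$. Only slot $1$ can hold a pendant. Put $T_i=\omega(\sigma-m_i-1)$ for an edge, $T_i=\tau/3$ for a vacant slot and $T_i=0$ for a pendant. We must show that
\begin{equation}\label{eq:row}
\sum_i\omega(m_i)\le1+\sum_iT_i .
\end{equation}

Suppose first that $m_1\ge1$. Let $Z=\sum_{i\ge2}\omega(m_i)$, and let $q$ of the slots $i\ge2$ be edges. Such an edge has $T_i\ge\omega(m_1-1)+Z-\omega(m_i)$, by superadditivity. A vacant slot has $T_i\ge\tau/r\ge\omega(m_1-1)$. Therefore
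\[
1+\sum_iT_i\ge1+r\omega(m_1-1)+(q-1)Z=\omega(m_1)+(q-1)Z .
\]
This proves \eqref{eq:row} if $q\ge2$, and also if $q=0$, when $Z=0$.

If $q=1$, we may take the edge to be slot $2$, and the last $r-1$ slots are vacant. Then $T_2=\omega(m_1-1)$ and $T_1=\omega(m_2-1)$. The latter holds for a pendant too, since then $m_2<1$. We have $\omega(y)-\omega(y-1)\le(1-\frac1r)\omega(y)+\frac1r$ for all $y\ge0$. Convexity gives $\omega(m_1)+\omega(m_2)\le\omega(\lambda)+\omega(\frac{r-1}r)$. So, using $r\ge3$,
\[
\omega(m_1)+\omega(m_2)-T_1-T_2\le\frac{r-1}{r}\Bigl(\tau+\frac{r-1}{r+1}\Bigr)+\frac2r\le(r-1)\frac\tau3+1,
\]
which is \eqref{eq:row}.

Now suppose that $m_1<1$. There is no pendant, and the left side of \eqref{eq:row} is $r\sigma/(r+1)$. We may thus assume that $\sigma>(r+1)/r$, so the row has $q\ge2$ edges. Using $\omega(y)\ge ry/(r+1)$, the right side of \eqref{eq:row} minus the left side is at least
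\[
1+\frac r{r+1}\bigl((q-2)\sigma-q\bigr)+(r+1-q)\frac\tau3\ge(r+1-q)\Bigl(\frac\tau3-\frac1{r+1}\Bigr)\ge0 .
\]

\section{Proof of Proposition \ref{prop:many}}\label{app:many}

Put $\theta=(\rho-\frac12)/(8(r+1))$ and $\epsilon=\theta\epsilon_1$, and take $L\ge1$ from Lemma~\ref{lem:local}. Let $\cost(J)=|J|-\lambda\nu(J)$. Call $J$ \emph{cheap} if $\cost(J)\le B$, where $B=(\lambda+1)(1-\theta)x$. It suffices to find $J$ with $\nu(J)\ge j$ and $|J|\le B+\lambda j+L$. Indeed, $j+x=\rho n-k+1$, so Lemma~\ref{lem:basic}(a) then gives
\[
d\le(\lambda+1)(\rho n-k+1)-(\lambda+1)\theta x+L .
\]

The average column weight is at most $r+1$. So the $\lfloor x/(2r+2)\rfloor$ lightest columns meet a set $J_0$ of at most $x/2$ rows, and $J_0$ is cheap. If $\nu(J_0)\ge j$, we are done. Otherwise, let $J\supseteq J_0$ be maximal among cheap sets with $\nu(J)<j$. Note that $J\ne V$, since $\nu(V)=K\ge j$.

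Suppose that adding between $1$ and $L$ rows to $J$ gives a cheap set. By maximality that set has $\nu\ge j$, and its size is at most $B+\lambda\nu(J)+L$, so we are done. We now show that the opposite assumption is impossible.

First, adding one row raises the cost by at most $\lambda+1$. So $\cost(J)>B-(\lambda+1)$, which rearranges to
\[
\nu(J)<\frac{\col(J)}{\lambda+1}-(1-\theta)x+1\le\frac{\col(J)}2-(1-\theta)x+1 .
\]
Second, delete the rows of $J$ and the columns that meet only those rows. The remaining pattern has no zero column. For a set $J'$ of its rows, $\cost(J\cup J')$ is $\cost(J)$ plus the cost of $J'$ in that pattern. So the conclusion of Lemma~\ref{lem:local} fails there, and
\[
K-\nu(J)\le\rho\,(n-\col(J))+\epsilon n .
\]
Adding the two inequalities gives $(\rho-\frac12)\col(J)\le\theta x+\epsilon n+1\le2\theta x+1$. But $J\supseteq J_0$ gives $(\rho-\frac12)\col(J)\ge4\theta x-1$. This is a contradiction for large $n$.

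\section{Proof of Lemma \ref{lem:ears}}\label{app:ears}

Put $\ell=\lceil\log_2(N/X)\rceil\ge3$. Choose a maximal set of \emph{centres} at pairwise distance greater than $2\ell$. Take a spanning forest that joins each vertex to a nearest centre by a shortest path. These paths have length at most $2\ell$, and the ball of radius $\ell$ about a centre lies in the tree of that centre.

Call a centre \emph{cyclic} if its ball spans an edge outside the forest, and reserve one such edge for it. The ball of any other centre contains a vertex of degree below $3$ or has at least $2^\ell\ge N/X$ vertices. So at most $X+Y$ centres are not cyclic.

The number of unreserved edges outside the forest is at least the excess of $\Gamma$, which is at least $(N-3Y)/2\ge2X+Y$. Take $2X+Y$ of them, with the forest paths from their ends to centres. For each cyclic centre reached, add its reserved edge and the paths from its ends. The excess of this subgraph is its number of non-forest edges minus its number of centres, which is at least $X$. It has at most $(2X+Y)(8\ell+3)\le18(X+Y)\ell$ edges.

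\section{Proof of Lemma \ref{lem:layered}}\label{app:layered}

(a) A cycle of $G$ gives a closed trail of $G^*$ that is no longer, so $G$ has girth greater than $t$. A path between two roots has at least $2(s-1)$ tree edges and at least one link. For odd $t$ it has at least two links, because every link has a deep end. With its two pendants, the path thus has at least $t+1$ columns. Hence a nonempty set of at most $t$ columns forms a forest with at most one pendant in each component. Some row meets exactly one of these columns.

(b) If $J$ meets $v$ nodes, then it spans at most $|J|-v$ tree edges and at most $v+X$ links. This proves the first claim.

For the second, let $J$ span $p$ links and contain $u$ deep vertices. Among the trees that contain an end of one of these links, let $a'$ count those in which $J$ contains the whole path from such an end to the root, and let $a''$ count the others. The part of $J$ in a tree contributes $-1$ to $\nu(J)$ for each of its components that misses the root, and $0$ otherwise. Hence
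\[
j\le\nu(J)\le p-u-a''.
\]
In particular $p\ge1$. The links meet at most $a'+a''+u$ nodes, so $p\le a'+a''+u+X$. Therefore $a'\ge j-X$. For odd $t$ we also have $p\le(r+1)u$, so $u\ge\lceil j/r\rceil$. In both cases, $|J|\ge sa'+u\ge\lceil\lambda j\rceil-sX$.

\section{Proof of Lemma \ref{lem:exist}}\label{app:exist}

(a) Put $\ell=\lfloor\ln b/(2\ln\Delta)\rfloor$. Choose the bijection to maximize the girth $g_0$ of $G^*$ and, subject to this, to minimize the number of cycles of length $g_0$. Suppose that $g_0\le\ell$, and let $pq$ be a link on a shortest cycle, with $p\in P$ and $q\in Q$. Only $O(\Delta^\ell)=o(b)$ links lie within distance $\ell$ of it, so some link $p'q'$ lies farther away. Replace these two links by $pq'$ and $p'q$.

A new cycle has length greater than $\ell$, unless it consists of both new links, an old path between the ends of $pq$ and an old path between the ends of $p'q'$. In that case its length is at least $2g_0$. So a shortest cycle has been destroyed and no cycle of length at most $g_0$ has been created, a contradiction.

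(b) Choose the bijection uniformly at random. For each $l\le t$ there are $O(b^l)$ potential cycles of length $l$, each present with probability $O(b^{-l})$. So for large $C_2$, the bound on short cycles holds with probability at least $2/3$.

The probability that some $v$ nodes span at least $v+X$ links is at most
\[
\binom bv2^{\Delta v}\Bigl(\frac{\Delta v}{|P|}\Bigr)^{v+X}\le A^v\Bigl(\frac{\Delta v}{|P|}\Bigr)^{X}
\]
for a constant $A$. If $v\le\epsilon n$ with $\epsilon$ small, then $\Delta v/|P|\le\exp(-\frac12(1+\ln(n/v)))$. For $X=\lceil C_2\varphi(v)\rceil$ and large $C_2$, the probability is then at most $4^{-v}$. These bounds sum to at most $1/3$. For $v>\epsilon n$ the claim follows from the degree bound, again for large $C_2$.

\section{Proof of Theorem \ref{thm:rate}}\label{app:rate}

\textit{a) Upper bound on $\delta(R)$.} By Lemma~\ref{lem:stable}, we can choose a set $V'$ of $b_0=\lceil2n/(r+2)\rceil$ rows of $H$. By \eqref{eq:union}, $\Gamma(V')$ has at least $(r+1)b_0-n\ge rb_0/2$ edges. Let $n_v\le M=2r+2$ be the number of neighbours of $v$ other than itself. With independent standard normal variables $Z_v$ and $Z'_v$, put
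\[
W_v=\frac1{\sqrt2}\Bigl(Z_v+\frac1{\sqrt M}\sum_{u\sim v,\,u\ne v}Z_u+\sqrt{1-n_v/M}\,Z'_v\Bigr).
\]
Each $W_v$ is standard normal, and the two ends of any edge have correlation at least $M^{-1/2}$.

Fix $y\in(0,1)$. Let $\xi$ be the $y$-quantile of the standard normal distribution, let $\psi$ be the density at $\xi$, and put $I=\{v:W_v<\xi\}$. By Mehler's formula, two standard normal variables of correlation $\varrho\ge0$ are both below $\xi$ with probability $y^2+\psi^2\varrho+\cdots$, where all coefficients are nonnegative. So each edge lies inside $I$ with probability at least $y^2+\psi^2/\sqrt M$.

Both $|I|$ and $e(I)$ are sums of $O_r(n)$ indicators, each independent of all but $O_r(1)$ others. By Chebyshev's inequality and \eqref{eq:union}, some $I$ has $|I|=yb_0+o(n)$ and
\[
|S_I|-|I|\le\frac{rn}{r+2}\Bigl(2y-y^2-\frac{\psi^2}{\sqrt M}\Bigr)+o(n).
\]
If the bracket is at most $R$, then Lemma~\ref{lem:basic}(a) gives $\delta(R)\le1-R-2y/(r+2)$. Since $2y_0-y_0^2=R$, we can take
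\[
y=y_0+\frac{\psi_0^2-o(1)}{2\sqrt{1-R}\,\sqrt{2r}} .
\]
This proves the left inequality.

\textit{b) Lower bound on $\delta(R)$.} As $b\to\infty$ through even values, a random $(r+1)$-regular graph on $b$ vertices has girth greater than $t$ with probability bounded away from zero \cite{Bol}. Its second eigenvalue is at most $\beta=2\sqrt r+1$ with probability tending to one \cite{Fri}. Take a graph with both properties and use its $n=(r+1)b/2$ edges as the columns. The girth ensures sequential recovery.

A set $I$ of $yb$ vertices spans at most $\frac b2\bigl((r+1)y^2+\beta y(1-y)\bigr)$ edges. Hence $|S_I|-|I|\ge nF(y)$, where
\[
F(y)=2y-y^2-\frac{2y+\beta y(1-y)}{r+1}.
\]
For large $r$, the function $F$ is concave, $F(1)>R$, and $F(y_1)\ge R$ for some $y_1=y_0+(y_0+o(1))/\sqrt r$. So $|S_I|-|I|<\lfloor Rn\rfloor$ forces $|I|<y_1b$. Lemma~\ref{lem:basic}(b) gives $\delta(R)\ge1-R-2y_1/(r+1)$, which proves the right inequality.

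\end{document}
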